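\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemme}[theo]{\sc Lemma}
\newtheorem{propo}[theo]{\sc Proposition}
\newtheorem{cor}[theo]{\sc Corollary}
\newtheorem{hyp}[theo]{\sc Assumption}
\newtheorem{nb}[theo]{\sc Remark}
\newtheorem{defi}[theo]{\sc Definition}
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}_+}
\def\K{\mathcal{K}}
\def\DD{\mathcal{D}}
\def\RR{\mathcal{R}}
\def\Q{\mathcal{Q}}
\def\la{\langle}
\def\ra{\rangle}

\title[Non-uniqueness for the wave kinetic equation]{Non-uniqueness of weak solutions to the wave kinetic equation in the presence of a condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weak solutions of the isotropic wave kinetic equation associated with the cubic Schr\"odinger equation in dimension three are not determined by their initial datum, although they conserve mass and energy. For data carried by a lattice we give a necessary and sufficient condition for uniqueness. In particular, $\delta_0+\delta_1$ generates a continuum of solutions, and no selection of solutions is continuous at this datum. An application to the quadratic equation of Kierkels and Vel\'azquez is provided.
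\end{abstract}

\maketitle

\section{Introduction}

The kinetic description of weakly interacting waves was developed by Hasselmann \cite{Has} and by Zakharov and his school \cite{ZLF}. Its basic example is the four-wave equation attached to the cubic Schr\"odinger equation \cite{DNPZ}, which has been rigorously derived by Deng and Hani \cite{DH}. This equation is locally well posed in weighted spaces of functions \cite{GIT}, but bounded solutions may blow up in finite time and mass may condense at the zero frequency \cite{EV}. A global theory therefore has to deal with measures. For isotropic distributions such a theory was built by Escobedo and Vel\'azquez \cite{EV}, after the work of Lu \cite{Lu04} on the Boltzmann equation for bosons. It gives global existence and a detailed picture of the long-time behaviour, and it leaves open whether weak solutions are unique. The purpose of this paper is to show that they are not.

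Let us first recall the setting. In dimension three, with $x=|\mathbf{k}|^2$ as a variable and a suitable unit of time, the spectrum $n(t,x)$ satisfies
\begin{equation}\label{wke}
\partial_t n_1=\iint \frac{\min_{1\le i\le 4}\sqrt{x_i}}{\sqrt{x_1}}\big[(n_1+n_2)n_3n_4-(n_3+n_4)n_1n_2\big]\,\d x_3\,\d x_4 ,
\end{equation}
where $n_i=n(t,x_i)$ and $x_1+x_2=x_3+x_4$, all frequencies being nonnegative. The natural unknown is the measure $G_t=\sqrt{x}\,n(t,x)\,\d x$ on $\R_+=[0,\infty)$. Given $x_1,x_2,x_3>0$ and $x_4=x_1+x_2-x_3$, put
$$
\K\varphi(x_1,x_2,x_3)=\frac{\min\{\sqrt{x_1},\sqrt{x_2},\sqrt{x_3},\sqrt{x_4}\}}{\sqrt{x_1x_2x_3}}\big[\varphi(x_3)+\varphi(x_4)-\varphi(x_1)-\varphi(x_2)\big]
$$
if $x_4>0$, and $\K\varphi=0$ otherwise. For $\varphi\in C^2(\R_+)$ this function extends continuously to $\R_+^3$ (see Appendix \ref{app}), and we set
$$\Q(G,\varphi)=\int_{\R_+^3}\K\varphi\,\d G^{\otimes3}.$$
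We write $\|G\|$ for the total variation norm, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. We denote by $\M$ the set of nonnegative measures on $\R_+$ with finite \emph{mass} $\la G,1\ra$ and finite \emph{energy} $\la G,x\ra$. The atom $G(\{0\})$ is the \emph{condensate}. Narrow convergence means convergence against bounded continuous functions.

\begin{defi}\label{def:weak}
A \emph{weak solution} of \eqref{wke} with datum $G_0\in\M$ is a narrowly continuous family $(G_t)_{t\ge0}$ of finite nonnegative measures on $\R_+$ such that
\begin{equation}\label{weak}
\la G_t,\varphi\ra=\la G_0,\varphi\ra+\int_0^t\Q(G_s,\varphi)\,\d s\qquad\forall t\ge0,\quad\varphi\in C^2_c(\R_+).
\end{equation}
\end{defi}

These are the weak solutions \emph{with interacting condensate} of \cite{EV}. All of them conserve mass and energy (Lemma \ref{lem:basic}). Our main result is the following.

\begin{theo}\label{theo:main}
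Let $h>0$ and let $G_0\in\M$ be carried by $h\N_0$. Exactly one weak solution with datum $G_0$, denoted by $G^{\mathrm{d}}$, is carried by $h\N_0$ at all times. Moreover:
\begin{enumerate}[(1)]
\item If $G_0(\{0\})=0$ or $G_0((0,\infty))=0$, then $G^{\mathrm{d}}$ is the only weak solution with datum $G_0$.
\item Otherwise, for every $\tau\ge0$ there is a weak solution $G^\tau$ which coincides with $G^{\mathrm{d}}$ on $[0,\tau]$ and satisfies
$$\inf\big\{t\ge0\,;\ G^\tau_t(\R_+\setminus h\N_0)>0\big\}=\tau .$$
\end{enumerate}
\end{theo}

Thus $\delta_0+\delta_1$ generates a continuum of weak solutions. We also show that no choice among the solutions restores continuous dependence on the datum, and that uniqueness fails for some data whose support is the whole half-line (Section \ref{sec:cons}).

To our knowledge, these are the first examples of non-uniqueness within the class of Definition \ref{def:weak}. Let us compare them with earlier work. A second notion of solution, in which the condensate does not interact, is considered in \cite{EV}; here the notion of solution is fixed once and for all. For bosons, uniqueness of isotropic measure solutions was proved by Li and Lu \cite{LL} for interactions which are weak at low energies, a condition that excludes the kernel of \eqref{wke}. The ill-posedness found by Ampatzoglou and L\'eger \cite{AL} concerns high frequencies and models with derivative nonlinearities. The classical counterexamples of Wennberg \cite{Wen} for the Boltzmann equation and of Norris \cite{Nor} for coagulation rest on the behaviour at infinity of the phase space, which plays no role below. Finally, the special status of discrete supports is already recognised in \cite{EV}. We regard part (2) as the new result, and include part (1) to show that the condensate is its exact cause.

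Our argument bears some resemblance to the non-autonomous honesty theory of Arlotti, Lods and Mokhtar-Kharroubi \cite{ALM}, itself rooted in Kato's paper \cite{Kato}. There, a linear kinetic equation is split into a loss evolution family $\mathbf{U}(t,s)$ and a positive, unbounded gain $\mathbf{B}(t)$. The size of $\mathbf{B}(t)$ is never estimated. The singular term is instead paid for by the variation of a positive functional:
\begin{equation}\label{balance}
\int_s^t\|\mathbf{B}(r)\mathbf{U}(r,s)u\|\,\d r\le\|u\|-\|\mathbf{U}(t,s)u\|,\qquad u\ge0 .
\end{equation}
Iterating Duhamel's formula then yields a solution which accounts for finitely many collisions. The remaining question is whether infinitely many steps can take place in finite time. One can also read \eqref{wke}, along a given solution, as a non-autonomous gain--loss equation.

In Section \ref{sec:discrete}, the iteration of Duhamel's formula produces $G^{\mathrm{d}}$. Section \ref{sec:growth} is the core of the paper, and its mechanism is as follows. In the presence of a condensate, waves of small frequency $L$ create side bands at $k\pm L$ around an atom $k$, at a rate of order $L^{-1/2}$. The side bands interact with the atom and give back waves of frequency $L$, at a rate of order one. This loop grows at the rate $L^{-1/4}$. The difficulty is that the scales below $L$ are fully nonlinear and cause a loss which is too singular to be estimated directly. As in \eqref{balance}, we pay for this loss with the variation of a positive functional, namely the spreading of the atom. A perturbation then passes from one dyadic scale to the next in a time $O(L^{1/4}\log(1/L))$, and these times are summable. The general idea that an error may come from infinitely small scales in finite time is due to Lorenz \cite{Lor}.

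Section \ref{sec:criterion} contains the proof of Theorem \ref{theo:main} and its consequences. In Section \ref{sec:quad} we apply the method to the quadratic equation of Kierkels and Vel\'azquez \cite{KV}, for which a single Dirac mass already generates a continuum of solutions.

All our examples have atoms. We do not decide whether a solution issued from a smooth datum has a unique continuation after blow-up. Nor do we treat the Boltzmann equation for bosons, whose quadratic terms do not preserve lattices.

\section{Gain--loss structure and discrete solutions}\label{sec:discrete}

For $0\le a\le b\le c$ define
\begin{align*}
\DD\varphi(a,b,c)&=\frac{1}{\sqrt{bc}}\big[\varphi(c+b-a)+\varphi(c-b+a)-2\varphi(c)\big],\\
\RR\varphi(a,b,c)&=\sqrt{\frac{a+b-c}{abc}}\,\big[\varphi(c)+\varphi(a+b-c)-\varphi(a)-\varphi(b)\big],
\end{align*}
with $\DD\varphi=0$ if $b=0$ and $\RR\varphi=0$ if $a+b\le c$. The weight in $\RR\varphi$ is at most $(bc)^{-1/2}$. Both expressions are nonnegative when $\varphi$ is convex on an interval containing the points involved. Symmetrization gives
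\begin{equation}\label{sym}
\Q(G,\varphi)=\int_{\{a\le b\le c\}}\nu\,(\DD\varphi+\RR\varphi)\,G(\d a)G(\d b)G(\d c),
\end{equation}
where $\nu=2$, $1$ or $1/3$ according as $(a,b,c)$ takes three, two or one distinct values. This formula and its positivity on convex functions are known, see \cite{EV,Lu13}. Its proof is recalled in Appendix \ref{app}, together with the bounds
\begin{equation}\label{bounds}
|\K\varphi|\le2\|\varphi'\|_\infty,\qquad |\DD\varphi|+|\RR\varphi|\le2\|\varphi''\|_\infty\,b^{3/2}c^{-1/2}.
\end{equation}
We call \emph{gain} the terms in $\DD\varphi$ and $\RR\varphi$ which carry a plus sign, and \emph{loss} the others.

Throughout the paper, $\zeta\in C_c^\infty(\R)$ is even, nonincreasing on $\R_+$, equal to $1$ on $[-2,2]$ and equal to $0$ outside $(-3,3)$.

\begin{lemme}\label{lem:basic}
Let $G$ be a weak solution and $M=\|G_0\|$.
\begin{enumerate}[(1)]
\item Identity \eqref{weak} holds for every $\varphi\in C^2(\R_+)$ with bounded derivative. Mass and energy are conserved, and
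\begin{equation}\label{lip}
|\la G_t-G_s,\varphi\ra|\le2M^3\|\varphi'\|_\infty|t-s| .
\end{equation}
\item The mapping $t\mapsto G_t(\{0\})$ is nondecreasing.
\item Any sequence $(G^n)$ of weak solutions with bounded masses and energies has a subsequence converging to a weak solution $F$, in the sense that $G^n_{t_n}\to F_t$ narrowly whenever $t_n\to t$.
\end{enumerate}
\end{lemme}

\begin{proof}
\textit{(1)} Assume first $\varphi\ge0$. The functions $\varphi\,\zeta(\cdot/R)$, $R\ge1$, increase to $\varphi$ and have uniformly bounded derivatives. The mass is locally bounded in time by narrow continuity. By \eqref{bounds}, we may therefore let $R\to\infty$ in \eqref{weak}. The choices $\varphi=1$ and $\varphi=x$ give the conservation laws. A general $\varphi$ becomes nonnegative after adding a multiple of $1+x$, and \eqref{lip} follows from \eqref{bounds}.

\textit{(2)} By convexity $t\mapsto\la G_t,e^{-\lambda x}\ra$ is nondecreasing. Let $\lambda\to\infty$.

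\textit{(3)} The energy bound gives tightness, and \eqref{lip} gives equicontinuity in time. The Arzel\`a--Ascoli theorem provides a convergent subsequence. One passes to the limit in \eqref{weak} because $\K\varphi$ is bounded and continuous.
\end{proof}

\begin{propo}\label{prop:discrete}
Let $\Lambda=(\theta+h\Z)\cap\R_+$ with $h>0$, $\theta\in\R$, and let $G_0\in\M$ be carried by $\Lambda$. There is exactly one weak solution with datum $G_0$ which is carried by $\Lambda$ at all times. Two such solutions of mass at most $M$ satisfy
\begin{equation}\label{tv}
\|G_t-F_t\|\le e^{Ct}\|G_0-F_0\|,\qquad C=C(\Lambda,M).
\end{equation}
\end{propo}

\begin{proof}
If $a,b,c\in\Lambda$, all the points at which $\varphi$ is evaluated in \eqref{sym} lie in $\Lambda$. The weights are at most $1/\ell$, where $\ell$ is the least positive element of $\Lambda$. Hence $\Q(G,\varphi)=\la Q(G),\varphi\ra$, where $Q$ is a bounded cubic map of $\ell^1(\Lambda)$ and $\la Q(G),1\ra=0$. Testing with functions which isolate one point of $\Lambda$, we see that a weak solution carried by $\Lambda$ solves $G'=Q(G)$ coordinatewise. Gronwall's lemma gives \eqref{tv}, hence uniqueness.

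Let $\mathcal{C}$ be the set of nonnegative elements of $\ell^1(\Lambda)$ with mass $\|G_0\|$. For $G\in\mathcal{C}$, the loss at a point $x$ is at most $\lambda G(\{x\})$, with $\lambda$ depending only on $\ell$ and $\|G_0\|$. Thus $B(G)=Q(G)+\lambda G$ is nonnegative and Lipschitz on $\mathcal{C}$, and $\|B(G)\|=\lambda\|G_0\|$. This is the case of equality in \eqref{balance}, and it shows that the map
$$G\longmapsto\Big(e^{-\lambda t}G_0+\int_0^te^{-\lambda(t-s)}B(G_s)\,\d s\Big)_{t\ge0}$$
leaves $C(\R_+,\mathcal{C})$ invariant. It is a contraction for the distance $\sup_te^{-\omega t}\|G_t-F_t\|$ when $\omega$ is large. Its fixed point is the required solution.
\end{proof}

We call it the \emph{discrete solution}. Approximating a datum by measures on finer and finer lattices and using Lemma \ref{lem:basic} (3), one recovers the existence of a weak solution for every $G_0\in\M$.

\section{Propagation from the small scales}\label{sec:growth}

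In this section an integer $k\ge1$ and two numbers $0<m\le M$ are fixed. The letters $\kappa$ and $C$ stand for positive constants, small and large respectively, which depend only on $k,m,M$ and may change from line to line. A number is called \emph{dyadic} if it equals $2^{-j}$ with $j\in\N$. We introduce the closed sets
$$E_r=\{x\in\R_+\,;\ \mathrm{dist}(x,\Z)\ge r/2\}.$$

\begin{theo}\label{theo:inst}
There exist $\eta\in(0,1]$, $C_*>0$ and a dyadic $r_*\le1/8$, depending only on $k,m,M$, with the following property. Let $G$ be a weak solution such that
$$\|G_0\|\le M,\qquad G_0(\{0\})\ge m,\qquad G_0(\{k\})\ge2m,\qquad G_0(\{2r_0\})\ge4\eta r_0$$
for some dyadic $r_0\le r_*$. Then, for every dyadic $r\in[r_0,r_*]$,
\begin{equation}\label{escape}
G_t(E_r)\ge\frac{\eta r}{1+2M}\qquad\text{for some }\ t\le C_*r^{1/4}\log(1/r).
\end{equation}
\end{theo}

The point is that \eqref{escape} does not involve $r_0$, whereas the mass required at $2r_0$ tends to zero with $r_0$.

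\subsection{The functionals}

Let $\chi(x)=\zeta(12(x-k))$, which is supported in $I=[k-\frac14,k+\frac14]$. Given a weak solution $G$, set
$$p_t=\chi G_t,\qquad P_t=p_t\otimes p_t .$$
For $0<L\le1/12$ let $\psi_L(y)=(y/L)^2\zeta(y/L)$. This function is even, equals $y^2/L^2$ on $[-2L,2L]$ and vanishes outside $(-3L,3L)$. It satisfies $0\le\psi_L\le9$ and $|\psi_L^{(j)}|\le CL^{-j}$ for $j=1,2$. The low frequencies and the spreading of the atom $k$ at scale $L$ are measured by
$$X_L(t)=\la G_t,\psi_L\ra,\qquad Y_L(t)=\iint\psi_L(x-x')\,P_t(\d x,\d x').$$
The effect of the scales below $L$ is described by
$$D_L(t)=\frac1{L^2}\iint_{\{a<b\le L\}}\frac{(b-a)^2}{\sqrt b}\,G_t(\d a)G_t(\d b)<\infty ,$$
and the scales above $r\in(0,1/2)$ are monitored by
$$H_r(t)=\int_{(r,1/2)}\frac{G_t(\d x)}{x}+P_t\big(|x-x'|>r\big).$$

The functions $X_L$ and $Y_L$ are of class $C^1$. Indeed $X_L'=\Q(G_t,\psi_L)$ is continuous in $t$. Next, put
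$$\varphi_t(x)=\chi(x)\int\psi_L(x-x')\,p_t(\d x').$$
By symmetry, $Y_L(u)-Y_L(t)=\la G_u-G_t,\varphi_t+\varphi_u\ra$, and $\varphi_u\to\varphi_t$ in $C^1$ as $u\to t$. Hence \eqref{weak} and \eqref{bounds} give
\begin{equation}\label{dY}
Y_L'(t)=2\,\Q(G_t,\varphi_t).
\end{equation}

We shall estimate these derivatives at the times when the scales above $L$ are still quiet, in the following sense.

\begin{hyp}\label{hyp}
The numbers $\eta\in(0,1]$, $L\in(0,1/12]$ and the time $t$ are such that
$$\|G_t\|\le M,\qquad G_t(\{0\})\ge m,\qquad\|p_t\|\ge m,\qquad H_{L/2}(t)\le2\eta .$$
\end{hyp}

Apart from the bound on the total mass, nothing is assumed on the scales below $L/2$. We omit $t$ from the notation in the next subsection. Assumption \ref{hyp} implies
\begin{equation}\label{quiet1}
\int_{(L,\infty)}\frac{G(\d x)}{x}\le2+2M,\qquad G((L,3L])\le6L,
\end{equation}
and
\begin{equation}\label{quiet2}
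P(|x-x'|>L/2)\le2\eta,\qquad P(|x-x'|\le L/2)\ge m^2-2\eta .
\end{equation}

\subsection{Two balance inequalities}

\begin{lemme}\label{lem:X}
Under Assumption \ref{hyp},
$$X_L'\ge\kappa Y_L-CX_L-CL^{1/2}D_L .$$
\end{lemme}

\begin{proof}
We apply \eqref{sym} to $\varphi=\psi_L\ge0$ and distinguish three contributions.

\textit{The term $\DD\varphi$ for $b\le L$.} If $c\le L$, the three points involved lie in $[0,2L]$, where $\varphi$ is convex, so $\DD\varphi\ge0$. If $c>3L$, then $\varphi(c)=0$ and again $\DD\varphi\ge0$. If $L<c\le3L$, Taylor's formula gives
$$\DD\varphi\ge-C\,\frac{(b-a)^2}{L^2\sqrt{bL}} .$$
By \eqref{quiet1}, the contribution is at least $-CL^{-1/2}D_L\,G((L,3L])\ge-CL^{1/2}D_L$.

\textit{The term $\DD\varphi$ for $b>L$.} The loss is at most $2\varphi(c)/b$, and its integral is at most $CX_L$ by \eqref{quiet1}. In the gain we keep only the term $\varphi(c-b)$, for $a=0$ and $b<c$ in $I$. This gives at least
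$$\frac{2m}{k+1}\iint_{\{b<c\}}\psi_L(c-b)\,p(\d b)p(\d c)=\frac{m}{k+1}\,Y_L .$$

\textit{The term $\RR\varphi$.} It is nonnegative if $c\le2L$, by convexity. If $c>2L$ and $a+b>c$, then $b>c/2>L$. The loss is then at most
$$\frac{\varphi(a)+\varphi(b)}{\sqrt{bc}}\le\frac{\varphi(a)}{b}+\sqrt2\,\frac{\varphi(b)}{c},$$
and its integral is at most $CX_L$ by \eqref{quiet1}.
\end{proof}

The term $D_L$ appears above with the wrong sign. The next lemma shows that it is paid for by the increase of $Y_L$.

\begin{lemme}\label{lem:Y}
There are $\eta\in(0,1]$ and $L_1\in(0,1/12]$, depending only on $k,m,M$, such that Assumption \ref{hyp} with $L\le L_1$ implies
$$Y_L'\ge\kappa\big(D_L+L^{-1/2}X_L\big)-CY_L .$$
\end{lemme}

\begin{proof}
We use \eqref{dY} and \eqref{sym} with $\varphi=\varphi_t$. This function is nonnegative and supported in $I$, and $\la G,\varphi\ra=Y_L$. The constants below do not depend on $\eta\le1$.

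\textit{The term $\RR\varphi$.} Its loss vanishes unless $a$ or $b$ belongs to $I$. In that case $b\ge3/4$ and the weight is at most $4/3$. The contribution is therefore at least $-CY_L$.

\textit{The term $\DD\varphi$ for $b>L$.} The loss is at most $2\varphi(c)/b$, and its integral is at most $CY_L$ by \eqref{quiet1}. In the gain we keep only $a=0$, $L<b\le3L$ and $c\in I$. For $|z|\le L/2$, the monotonicity of $\zeta$ gives
$$\psi_L(z+b)+\psi_L(z-b)\ge\psi_L(b-|z|)\ge\tfrac14\psi_L(b).$$
Since $\chi(c\pm b)\ge\chi(c)-CL$, we deduce
$$\varphi(c+b)+\varphi(c-b)\ge\tfrac14\psi_L(b)\,(\chi(c)-CL)\,p\big(\{x';\,|x'-c|\le L/2\}\big).$$
On the range considered, $(bc)^{-1/2}\ge\kappa L^{-1/2}$. We integrate and use \eqref{quiet2}. If $\eta$ and $L$ are so small that $m^2-2\eta-CL\ge m^2/2$, the gain is at least
\begin{equation}\label{gain1}
\kappa L^{-1/2}\int_{(L,\infty)}\psi_L\,\d G .
\end{equation}

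\textit{The term $\DD\varphi$ for $b\le L$.} Put $y=b-a\in[0,L]$ and
$$\Delta_yf(c)=f(c+y)+f(c-y)-2f(c).$$
We may assume $y>0$ and $|c-k|\le1/2$, since otherwise $\Delta_y\varphi(c)=0$. In particular $\nu=2$. For any $x'$, the second derivative of $x\mapsto(\chi(x)-\chi(c))\psi_L(x-x')$ is bounded by $C/L$ on $[c-L,c+L]$. Hence
$$\Delta_y\varphi(c)\ge\chi(c)\int\Delta_y\psi_L(c-x')\,p(\d x')-\frac{Cy^2}{L}.$$
Now $\Delta_y\psi_L(z)=2y^2/L^2$ for $|z|\le L/2$, while $\Delta_y\psi_L(z)\ge-Cy^2/L^2$ for all $z$. By \eqref{quiet2},
$$\int_{\{|c-k|\le1/2\}}\frac{\Delta_y\varphi(c)}{\sqrt c}\,G(\d c)\ge\frac{y^2}{L^2}\left[\frac{2(m^2-2\eta)}{\sqrt{k+1}}-C\eta-CL\right].$$
We fix $\eta$ and $L_1$ small enough for \eqref{gain1} to hold and for the bracket to exceed $m^2/\sqrt{k+1}$ when $L\le L_1$. Multiplying by $b^{-1/2}$ and integrating in $a<b\le L$, we find a contribution at least $\kappa D_L$.

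Finally, keeping only $a=0$ in the definition of $D_L$ gives
$$D_L\ge mL^{-1/2}\int_{[0,L]}\psi_L\,\d G .$$
Together with \eqref{gain1}, this yields the term $L^{-1/2}X_L$.
\end{proof}

From now on $\eta$ is the number given by Lemma \ref{lem:Y}. The two inequalities combine as follows.

\begin{propo}\label{prop:Z}
Let $Z_L=Y_L+L^{-1/4}X_L$. There are $\kappa_0>0$ and $L_*\in(0,L_1]$, depending only on $k,m,M$, such that Assumption \ref{hyp} with $L\le L_*$ implies
$$Z_L'\ge\kappa_0L^{-1/4}Z_L .$$
\end{propo}

\begin{proof}
Lemmas \ref{lem:X} and \ref{lem:Y} give
$$Z_L'\ge(\kappa-CL^{1/4})D_L+(\kappa L^{-1/4}-C)Z_L .$$
It remains to take $L_*$ small.
\end{proof}

\subsection{From one scale to the next}

\begin{proof}[Proof of Theorem \ref{theo:inst}]
By Lemma \ref{lem:basic}, $\|G_t\|\le M$ and $G_t(\{0\})\ge m$ for all $t$. By \eqref{lip}, $\|p_t\|\ge m$ for $t\le T_0:=m/(2M^3\|\chi'\|_\infty)$.

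Set $\delta(r)=C_1r^{1/4}\log(1/r)$, where $C_1=C_1(k,m,M)$ is so large that
\begin{equation}\label{C1}
\frac{\eta r^2}{16}\exp\big(\kappa_0(4r)^{-1/4}\delta(r)\big)>9(M+M^2)(4r)^{-1/4}\qquad\forall r\in(0,1/2].
\end{equation}
Then $T(r):=\sum_{i\ge1}\delta(2^{-i}r)$ satisfies
$$T(2r)=T(r)+\delta(r),\qquad T(r)\le C_*r^{1/4}\log(1/r)\quad(r\le1/2).$$
We choose a dyadic $r_*\le L_*/2$ with $T(r_*)\le T_0$. We claim that, for every dyadic $r\in[r_0,r_*]$,
\begin{equation}\label{claim}
H_r(s)\ge\eta(2-r)\qquad\text{for some }s\le T(r).
\end{equation}

For $r=r_0$ this holds with $s=0$, because the atom at $2r_0$ contributes at least $2\eta$ to $H_{r_0}(0)$. Suppose that \eqref{claim} holds for some $r$ with $2r\le r_*$, and that it fails for $2r$. Then
\begin{equation}\label{contra}
H_{2r}(t)<\eta(2-2r)\qquad\forall t\in[s,s+\delta(r)] .
\end{equation}
In particular $H_r(s)-H_{2r}(s)>\eta r$, which implies
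$$G_s((r,2r])+P_s\big(r<|x-x'|\le2r\big)\ge\eta r^2 .$$
Take $L=4r\le L_*$. Since $\psi_L\ge1/16$ on $[r,2r]$, we obtain $Z_L(s)\ge\eta r^2/16$. On the other hand, \eqref{contra} and the inequality $s+\delta(r)\le T_0$ show that Assumption \ref{hyp} holds on the whole interval $[s,s+\delta(r)]$. Proposition \ref{prop:Z} therefore gives
$$Z_L(s+\delta(r))\ge\frac{\eta r^2}{16}\exp\big(\kappa_0L^{-1/4}\delta(r)\big).$$
As $Z_L\le9(M+M^2)L^{-1/4}$, this contradicts \eqref{C1}. The claim follows by induction.

To conclude, observe that $(r,1/2)\subset E_r$. Moreover, if $x,x'\in I$ and $|x-x'|>r$, then one of the two points lies in $E_r$. Hence
$$H_r(s)\le(r^{-1}+2M)\,G_s(E_r),$$
and \eqref{claim} implies \eqref{escape}.
\end{proof}

We can now remove the initial perturbation.

\begin{cor}\label{cor:limit}
Let $G_0\in\M$ satisfy $\|G_0\|\le M-1$, $G_0(\{0\})\ge m$ and $G_0(\{k\})\ge2m$. For $r_n=2^{-n}\le r_*$, let $G^n$ be any weak solution with datum
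$$G^n_0=G_0+4\eta r_n\delta_{2r_n}.$$
Then $(G^n)$ has limit points in the sense of Lemma \ref{lem:basic} (3). Each of them is a weak solution with datum $G_0$ and satisfies \eqref{escape} for every dyadic $r\le r_*$.
\end{cor}

\begin{proof}
The masses are at most $M$, the energies are bounded, and $\|G^n_0-G_0\|\to0$. Let $G$ be the limit of a subsequence, and fix a dyadic $r\le r_*$. For $n$ large, Theorem \ref{theo:inst} gives $t_n\le C_*r^{1/4}\log(1/r)$ such that $G^n_{t_n}(E_r)\ge\eta r/(1+2M)$. Along a further subsequence $t_n\to t$, so that $G^n_{t_n}\to G_t$ narrowly. Since $E_r$ is closed, $G_t(E_r)\ge\limsup_nG^n_{t_n}(E_r)$.
\end{proof}

\section{Criterion for uniqueness}\label{sec:criterion}

The weight in $\K$ is homogeneous of degree $-1$. After rescaling $x$ and $t$, we may thus assume $h=1$ in Theorem \ref{theo:main}. The first assertion of that theorem is Proposition \ref{prop:discrete}.

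\subsection{Data with a condensate}

\begin{proof}[Proof of Theorem \ref{theo:main} (2)]
Let $\tau\ge0$. By Lemma \ref{lem:basic}, $G^{\mathrm{d}}_\tau$ has an atom at $0$ and a positive energy. Being carried by $\N_0$, it also has an atom at some integer $k\ge1$. Corollary \ref{cor:limit}, with suitable $m$ and $M$, provides a weak solution $F$ with datum $G^{\mathrm{d}}_\tau$ which satisfies \eqref{escape} for all small dyadic $r$. The sets $E_r$ do not meet $\N_0$, and $r^{1/4}\log(1/r)\to0$. Hence $F_t$ charges $\R_+\setminus\N_0$ at arbitrarily small times. We define $G^\tau_t=G^{\mathrm{d}}_t$ for $t\le\tau$ and $G^\tau_t=F_{t-\tau}$ for $t\ge\tau$.
\end{proof}

\subsection{Data without a condensate}

\begin{proof}[Proof of Theorem \ref{theo:main} (1)]
If $G_0$ is carried by $\{0\}$, every weak solution is constant, by Lemma \ref{lem:basic} (2) and the conservation of mass.

Assume that $G_0$ is carried by $\N$, and let $G$ be any weak solution. By Proposition \ref{prop:discrete}, it is enough to show that $G_t$ is carried by $\N_0$ for all $t$. Put
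$$\rho(x)=\sin^2(\pi x),\quad\xi(x)=\zeta(8x),\qquad V(t)=\la G_t,\rho\ra,\quad N(t)=\la G_t,\xi\ra .$$
Then $V(0)=N(0)=0$, and
$$G([0,\tfrac14])\le N,\qquad G([0,\tfrac12])\le N+2V,\qquad\int_{[0,1/4]}x^2\,\d G\le CV .$$
Here and below $C$ depends only on the mass, and $a\le b\le c$ denotes the ordered triple $(x_1,x_2,x_3)$.

We first estimate $V'$. If $b\ge1/4$, the weight in $\K\rho$ is at most $4$, and
\begin{align*}
|\rho(x_3)+\rho(x_4)-\rho(x_1)-\rho(x_2)|&\le2\,|\sin\pi(x_1-x_3)\,\sin\pi(x_2-x_3)|\\
&\le C\big(\rho(x_1)+\rho(x_2)+\rho(x_3)\big).
\end{align*}
These triples contribute at most $CV$. For $b<1/4$ we use the second bound in \eqref{bounds} and H\"older's inequality. The triples with $c\ge1/4$ contribute at most
$$CN\int_{[0,1/4]}b^{3/2}\,G(\d b)\le CN^{5/4}V^{3/4},$$
and those with $c<1/4$ contribute at most
$$CN^2\int_{[0,1/4]}b\,G(\d b)\le CN^{5/2}V^{1/2}.$$

We turn to $N'$. By the first bound in \eqref{bounds}, the triples with $a\le1/2$ contribute at most $C(N+V)$. If $a>1/2$, then $\K\xi$ vanishes unless $0<x_4<1/2$. In that case
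$$\K\xi\le C\sqrt{x_4}\le C\sum_{i=1}^3\mathrm{dist}(x_i,\Z)^{1/2}\le C\sum_{i=1}^3\rho(x_i)^{1/4},$$
so these triples contribute at most $CV^{1/4}$. Altogether,
$$V'\le C\big(V+N^{5/4}V^{3/4}+N^{5/2}V^{1/2}\big),\qquad N'\le C\big(N+V+V^{1/4}\big).$$
Since $N$ is bounded, $U=V+N^4$ satisfies $U'\le CU$. As $U(0)=0$, we get $V\equiv0$.
\end{proof}

\subsection{Some consequences}\label{sec:cons}

\begin{cor}\label{cor:dense}
\begin{enumerate}[(1)]
\item The data with a unique weak solution and the data with a continuum of weak solutions are both narrowly dense in $\M$.
\item Let $S$ assign to every $F_0\in\M$ a weak solution $S(F_0)$ with datum $F_0$, and let $G_0$ be as in Theorem \ref{theo:main} (2). Then there is a sequence $F^n_0\to G_0$, converging narrowly and in energy, and a time $t>0$ such that $S(F_0^n)_t$ does not converge narrowly to $S(G_0)_t$.
\end{enumerate}
\end{cor}

\begin{proof}
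\textit{(1)} Move the mass of a given measure up to the nearest point of $h\N$, and let $h\to0$. The resulting data have a unique solution. After adding $h(\delta_0+\delta_h)$, they have a continuum of solutions.

\textit{(2)} Take $h=1$ and suppose the contrary. The translate of $G_0$ by $1/n$ is carried by $\frac1n\N$, so it has a unique weak solution. By Proposition \ref{prop:discrete}, for $n\ge2$ this solution is carried by $\frac1n+\N_0$. Letting $n\to\infty$, we find that $S(G_0)$ is carried by $\N_0$ at all times. But $S(G_0)$ is also the limit of the solutions $S(G^n_0)$, with $G_0^n$ as in Corollary \ref{cor:limit}. It therefore satisfies \eqref{escape}, a contradiction.
\end{proof}

The failure of uniqueness is not confined to discrete supports.

\begin{propo}\label{prop:full}
There is a datum in $\M$ whose support is $\R_+$ and which admits at least two weak solutions.
\end{propo}

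\begin{proof}
Take $k=1$, $m=1/2$ and $M=4$ in Theorem \ref{theo:inst}, and set
$$T=C_*r_*^{1/4}\log(1/r_*),\qquad\vartheta=\eta r_*/9 .$$
Enumerate the positive rationals as $(q_j)_{j\ge1}$. We define $F^0_0=\delta_0+\delta_1$ and $F^j_0=F^{j-1}_0+\varepsilon_j\delta_{q_j}$, and we let $F^j$ be the corresponding discrete solution. The solutions $F^{j-1}$ and $F^j$ live on a common lattice. By \eqref{tv}, we may therefore choose $\varepsilon_j>0$ so small that
$$\varepsilon_j(1+q_j)\le2^{-j},\qquad\sup_{t\le T}\|F^j_t-F^{j-1}_t\|\le2^{-j-1}\vartheta .$$
The limit $F_0$ of the data belongs to $\M$, has full support and has mass at most $3$. Let $F$ be a limit point of $(F^j)$. It is a weak solution with datum $F_0$, and $\|F_t-F^0_t\|\le\vartheta/2$ for $t\le T$. Since $F^0_t$ is carried by $\N_0$, we have $F_t(E_{r_*})\le\vartheta/2$ on $[0,T]$. Corollary \ref{cor:limit} gives a solution $G$ with the same datum such that $G_t(E_{r_*})\ge\vartheta$ for some $t\le T$.
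\end{proof}

\section{Application to the quadratic equation of weak turbulence}\label{sec:quad}

When the condensate carries most of the mass, the leading interactions are those involving one condensed wave. They lead to the equation studied by Kierkels and Vel\'azquez \cite{KV}, whose weak form is
\begin{equation}\label{quad}
\frac{\d}{\d t}\la G_t,\varphi\ra=\frac12\iint\frac{\varphi(x+y)+\varphi(|x-y|)-2\varphi(\max\{x,y\})}{\sqrt{xy}}\,G_t(\d x)G_t(\d y).
\end{equation}
The integrand is extended by $0$ on the axes, and weak solutions are understood as in Definition \ref{def:weak}. The condensate is now built into the equation, so the datum need not contain one.

\begin{theo}\label{theo:quad}
Let $G_0\in\M$ be carried by $h\N_0$, with $G_0((0,\infty))>0$. Exactly one weak solution of \eqref{quad} with datum $G_0$ is carried by $h\N_0$ at all times, and the conclusion of Theorem \ref{theo:main} (2) holds. In particular, \eqref{quad} has a continuum of weak solutions with datum $\delta_1$, all of which conserve mass and energy.
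\end{theo}

\begin{proof}
The right-hand side of \eqref{quad} is obtained from \eqref{sym} by deleting $\RR\varphi$ and replacing $G(\d a)$ by $\frac12\delta_0(\d a)$. Its integrand is continuous and bounded by $2\|\varphi'\|_\infty$. Hence Lemma \ref{lem:basic} and Proposition \ref{prop:discrete} hold with the same proofs, with $M^2$ in place of $2M^3$ in \eqref{lip}.

Make the same replacement in the definition of $D_L$. In Lemmas \ref{lem:X} and \ref{lem:Y}, the terms $\RR\varphi$ were only bounded from below by nonpositive quantities, so they may be dropped. In the terms $\DD\varphi$, the measure $G(\d a)$ was used only through two facts: its mass is at most $M$, and its atom at $0$ is at least $m$. Both are true of $\frac12\delta_0$ when $m\le\frac12\le M$. The hypothesis on $G(\{0\})$ is used nowhere else in Section \ref{sec:growth}. Thus Theorem \ref{theo:inst} and Corollary \ref{cor:limit} hold for \eqref{quad} without it.

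By conservation of energy, the discrete solution has at every time an atom at a positive point of the lattice. We conclude as in the proof of Theorem \ref{theo:main} (2).
\end{proof}

\appendix

\section{Technical properties of the collision operator}\label{app}

\begin{lemme}
For $\varphi\in C^2(\R_+)$, the function $\K\varphi$ extends continuously to $\R_+^3$ and the bounds \eqref{bounds} hold. If $\varphi'$ is bounded, so does \eqref{sym}.
\end{lemme}

\begin{proof}
Write $\K\varphi=W\,\Gamma$, where $W$ is the weight and
$$\Gamma=\varphi(x_3)+\varphi(x_4)-\varphi(x_1)-\varphi(x_2)=\int_0^{x_1-x_3}\!\!\int_0^{x_2-x_3}\varphi''(x_3+u+v)\,\d v\,\d u .$$
Let $0<a\le b\le c$ be the ordered triple $(x_1,x_2,x_3)$. If $x_3=a$ or $x_3=b$, then $x_4\ge a$ and $W=(bc)^{-1/2}$. If $x_3=c$, then $x_4=a+b-c\le a$ and
$$W=\sqrt{\frac{(a+b-c)_+}{abc}}\le(bc)^{-1/2}.$$
Whenever $W\ne0$, one of the numbers $|x_1-x_3|$, $|x_2-x_3|$ is at most $b$ and the other is at most $c$. Therefore
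\begin{equation}\label{A1}
|\K\varphi|\le2\|\varphi'\|_\infty,\qquad|\K\varphi|\le\sqrt{bc}\,\sup_{[0,2c]}|\varphi''| .
\end{equation}

The second bound shows that $\K\varphi$ tends to $0$ at the boundary points with $b=0$. Near a point with $x_3=0<x_1,x_2$, we have $W=(x_1x_2)^{-1/2}$. Near a point with $x_1=0<x_2,x_3$, we have $W=(x_2x_3)^{-1/2}$ if $x_2>x_3$ and $W=0$ if $x_2<x_3$. If $x_2=x_3$ at that point, then $W$ stays bounded and $\Gamma\to0$. The case $x_2=0$ is symmetric. This proves the continuity.

Taylor's formula gives
$$|\DD\varphi|\le\|\varphi''\|_\infty\frac{(b-a)^2}{\sqrt{bc}},\qquad|\RR\varphi|\le\|\varphi''\|_\infty\frac{(c-a)(c-b)}{\sqrt{bc}} .$$
Moreover $\RR\varphi\ne0$ forces $c-a<b$ and $c-b<a\le b$. This yields the second bound in \eqref{bounds}. The same inequalities, with $\varphi''$ bounded locally, show that $\DD\varphi$ and $\RR\varphi$ are continuous up to $a=0$.

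Finally, the values of $\K\varphi$ for $x_3=a$ and for $x_3=b$ add up to $\DD\varphi$, and the value for $x_3=c$ is $\RR\varphi$. The average of $\K\varphi$ over the six permutations of its arguments is thus $\frac13(\DD\varphi+\RR\varphi)$, first for $a>0$ and then everywhere by continuity. An ordered triple has $3\nu$ distinct rearrangements, and \eqref{sym} follows.
\end{proof}

\end{document}
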